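\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[A short proof of the rigidity of Poisson tori]
{A short proof of the rigidity of quadratic Poisson tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic Poisson tori, Poisson automorphisms, degree functions, cluster algebras}
\subjclass[2020]{Primary: 17B63; Secondary: 53D17, 16W20, 13F60}

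\begin{abstract}
We give a short, self-contained proof of the theorem of Levitt and Yakimov that, in characteristic $0$, a unipotent bi-integral automorphism of the function field of a quadratic Poisson torus multiplies each coordinate by a Poisson central element. The proof compares leading degrees for one ordering of the exponent lattice modulo the radical of the bracket, and then reverses the ordering. It treats each coordinate separately, and it replaces unipotence with the nonvanishing of a single coefficient.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Automorphism groups and rigidity of tori}
Many algebras in Lie theory lie between a quantum affine space and the corresponding quantum torus. Yakimov \cite{Y} showed that their automorphisms are controlled by a rigidity property of the torus, and in this way proved the Andruskiewitsch--Dumas conjecture. Further applications, to quantum nilpotent algebras, appear in \cite{GY}. Levitt and Yakimov \cite{LY} established the Poisson counterpart of this rigidity. They applied it to graded cluster algebras and to the open Schubert cells of full flag varieties. The purpose of this paper is to give a simpler proof of their rigidity theorem.

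\subsection{The rigidity theorem}
Let $\KK$ be a field and $T$ be the torus with coordinate ring $\KK[T]=\KK[y_1^{\pm1},\ldots,y_m^{\pm1}]$ and function field $\KK(T)$. A skewsymmetric matrix $(\lambda_{jk})$ with entries in $\KK$ determines a \emph{quadratic} Poisson bracket on both algebras by
\begin{equation}\label{quad}
\{y_j,y_k\}=\lambda_{jk}\,y_jy_k .
\end{equation}
Choose positive integers $d_1,\ldots,d_m$, and let $\KK[T]_{>n}$ be the span of the monomials $y_1^{i_1}\cdots y_m^{i_m}$ with $i_1d_1+\cdots+i_md_m>n$. As in \cite[Definition 2.1]{LY}, a Poisson automorphism $\phi$ of $\KK(T)$ is called
\begin{itemize}
\item \emph{bi-integral} if $\phi(y_k),\phi^{-1}(y_k)\in\KK[T]$ for all $k$, and
\item \emph{unipotent} if, moreover, $\phi(y_k)-y_k\in\KK[T]_{>d_k}$ for all $k$.
\end{itemize}
We write $\ZZ(\cdot)$ for the Poisson center.

\begin{theoremA}[{Levitt--Yakimov \cite[Theorems A and 2.3]{LY}}]
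If $\KK$ has characteristic $0$ and $\phi$ is a unipotent bi-integral Poisson automorphism of $\KK(T)$, then
\[
\phi(y_k)y_k^{-1}\in\ZZ(\KK[T])\quad\text{for all } 1\le k\le m .
\]
\end{theoremA}

We prove a stronger statement, Theorem \ref{main}, in which the weights $d_j$ play no role. For the conclusion to hold for a given $k$, it is enough that $\phi(y_k)$ and $\phi^{-1}(y_k)$ are Laurent polynomials and that $y_k$ has a nonzero coefficient in the first of them. Nothing is assumed about the other coordinates.

\subsection{The method and its relation to earlier work}
The only earlier proof of Theorem A that we know is the one in \cite[Section 2]{LY}, which builds on the quantum case \cite{Y}. It attaches a polyhedral cone to $\phi$ and, using \cite[Lemma 3.10 and Proposition 3.11]{Y}, shows that the truncation of $\phi$ to an extremal ray is again an automorphism. It then classifies the homogeneous Poisson derivations of noncentral degree, and factors the truncation, in a completion of $\KK[T]$, as an infinite product of their exponentials. A comparison of extreme terms in the composition of the truncation with its inverse gives a contradiction.

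We keep only the idea of that last comparison, and apply it to $\phi$ itself. The obstacle to doing so is that leading terms may cancel when $\phi^{-1}$ is applied to the monomials of $\phi(y_k)$. Our observation is that no such cancellation remains once monomials with central ratio are grouped together and degrees are taken modulo the radical of the bracket. The identity $\phi^{-1}(\phi(y_k))=y_k$ then bounds $\phi^{-1}(y_k)$ from above, and the reversed ordering bounds it from below. Cones, truncations, completions, the classification of derivations and the infinite products all become unnecessary.

The one lemma that we use recovers the constant in a relation $\{f,g\}=cfg$ from the degrees of $f$ and $g$. It is a variant of a computation of Goodearl and Launois \cite[proof of Proposition 5.2]{GL}, which was carried out with Hahn--Laurent series for the lexicographic order on $\Zset^m$ and has a quantum antecedent in \cite{AD}. We give a direct proof. The grouping of monomials is also standard, from the study of Poisson ideals of tori \cite{V}. For other uses of series expansions and valuations in Poisson fields, see \cite{MO,GZ}.

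Section \ref{rig} contains the complete proof, which relies on no cited result. Section \ref{app} deduces the form of the theorem that applies to cluster algebras.

Throughout, automorphisms are $\KK$-linear, $\Nset=\{0,1,\ldots\}$ and $[1,m]=\{1,\ldots,m\}$. For $\al=(i_1,\ldots,i_m)\in\Zset^m$ we put $y^\al=y_1^{i_1}\cdots y_m^{i_m}$. A monomial \emph{occurs} in a Laurent polynomial if its coefficient there is nonzero.

\section{A rigidity theorem for a single coordinate}\label{rig}

\subsection{Statement of the result}
From now on $\KK$ has characteristic $0$, and $\KK(T)$ carries the bracket \eqref{quad}.

\begin{theorem}\label{main}
Let $\phi$ be a Poisson automorphism of $\KK(T)$ and $k\in[1,m]$. Assume that $\phi(y_k),\phi^{-1}(y_k)\in\KK[T]$ and that $y_k$ occurs in $\phi(y_k)$. Then
\[
\phi(y_k)y_k^{-1}\in\ZZ(\KK[T]).
\]
\end{theorem}

Theorem A is a special case, since for unipotent $\phi$ the coefficient of $y_k$ in $\phi(y_k)$ equals $1$.

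\subsection{Degrees modulo the radical}
For $\al,\be\in\Zset^m$, put $\Om(\al,\be)=\sum_{i,j}\lambda_{ij}\al_i\be_j$, so that $\{y^\al,y^\be\}=\Om(\al,\be)y^\al y^\be$. Let
\[
\rad\Om=\{\al\in\Zset^m\mid\Om(\al,\Zset^m)=0\},\qquad \Ga=\Zset^m/\rad\Om .
\]
The form $\Om$ descends to $\Ga$. Grade $\KK[T]$ by $\Ga$, letting $\deg y^\al$ be the class of $\al$. This is the only grading used in this section. By the definition of $\Ga$,
\begin{equation}\label{nondeg}
\text{each $a\in\Ga$ is determined by the scalars $\Om(a,\deg y_j)$, $j\in[1,m]$.}
\end{equation}
By bilinearity, nonzero homogeneous elements $f,g\in\KK[T]$ satisfy
\begin{equation}\label{homog}
\{f,g\}=\Om(\deg f,\deg g)\,fg .
\end{equation}
In particular, homogeneous elements of degree $0$ are Poisson central in $\KK[T]$, and hence in $\KK(T)$.

Since $\KK$ has characteristic $0$, the group $\Ga$ is torsion-free, so $\Ga\cong\Zset^l$ for some $l\geq 0$. Fix any total order on $\Ga$ compatible with addition, for instance a lexicographic one. For nonzero $p\in\KK[T]$, let $\bar p$ be its highest nonzero homogeneous component, and set $\deg p=\deg\bar p$. As $\KK[T]$ is a domain, $\deg(pq)=\deg p+\deg q$. Thus $\deg$ extends to a group homomorphism $\KK(T)^*\to\Ga$. If $g_1,\ldots,g_n\in\KK(T)^*$ have pairwise distinct degrees, then
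\begin{equation}\label{sum}
\deg(g_1+\cdots+g_n)=\max_i\,\deg g_i ,
\end{equation}
as one sees after multiplying by a common denominator.

\begin{lemma}\label{const}
If $f,g\in\KK(T)^*$ and $\{f,g\}=cfg$ with $c\in\KK$, then $c=\Om(\deg f,\deg g)$.
\end{lemma}

\begin{proof}
Write $f=p/q$ and $g=r/s$ with $p,q,r,s\in\KK[T]$. By the quotient rule, the hypothesis reads
\[
c\,pqrs=\{p,r\}qs-\{p,s\}qr-\{q,r\}ps+\{q,s\}pr .
\]
Take the components of degree $\deg(pqrs)$, to which only $\bar p,\bar q,\bar r,\bar s$ contribute. Using \eqref{homog} and dividing by $\bar p\,\bar q\,\bar r\,\bar s$, we get $c=\Om(\deg p-\deg q,\,\deg r-\deg s)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\psi=\phi^{-1}$, and let $f_1,\ldots,f_n$ be the nonzero homogeneous components of $\phi(y_k)$. Then
\[
y_k=\psi(f_1)+\cdots+\psi(f_n).
\]
Since $y_k$ occurs in $\phi(y_k)$, we may assume that $f_1=zy_k$, where $z\neq0$ is homogeneous of degree $0$.

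Apply $\psi$ to the relation \eqref{homog} for the pair $f_i,y_j$. Lemma \ref{const} gives
\[
\Om\big(\deg\psi(f_i),\deg\psi(y_j)\big)=\Om(\deg f_i,\deg y_j)\quad\text{for all } i,j .
\]
By \eqref{nondeg}, $\deg\psi(f_i)$ therefore determines $\deg f_i$. So the elements $\psi(f_i)$ have pairwise distinct degrees, and \eqref{sum} yields
\[
\deg\psi(z)+\deg\psi(y_k)=\deg\psi(f_1)\le\deg y_k .
\]
Because $z$ is central, so is $\psi(z)$, and $\{\psi(z),y_j\}=0$ for all $j$. Lemma \ref{const} and \eqref{nondeg} give $\deg\psi(z)=0$. Hence every monomial $y^\al$ occurring in the Laurent polynomial $\psi(y_k)$ satisfies
\[
\deg y^\al\le\deg y_k .
\]

The order on $\Ga$ was arbitrary, and the degree of a monomial does not depend on it. Reversing the order gives the opposite inequality. Thus $\psi(y_k)=uy_k$, where $u$ is homogeneous of degree $0$ and therefore central. Applying $\phi$, we conclude that the Laurent polynomial $\phi(y_k)y_k^{-1}=\phi(u)^{-1}$ is central. \qed

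\begin{remark}
Neither the assumption on $\phi^{-1}(y_k)$ nor the occurrence of $y_k$ can be dropped. Let $m=2$ and $\{y_1,y_2\}=y_1y_2$, so that $\ZZ(\KK[T])=\KK$. The conclusion fails for $k=1$ for both Poisson automorphisms
\[
(y_1,y_2)\mapsto\big(y_1(1+y_2),\,y_2\big),\qquad
(y_1,y_2)\mapsto\big(y_1^{-1}(1+y_2),\,y_2^{-1}\big).
\]
For the first, $y_1$ occurs in $\phi(y_1)$, but $\phi^{-1}(y_1)=y_1/(1+y_2)$ is not in $\KK[T]$. The second is bi-integral, but $y_1$ does not occur in $\phi(y_1)$.
\end{remark}

\section{Automorphisms of algebras with a Poisson cluster}\label{app}

Let $\PP$ be a Poisson subalgebra of $\KK[T]$ that contains $y_1,\ldots,y_m$. In the terminology of \cite[Definition 3.1]{LY}, $(y_1,\ldots,y_m)$ is a \emph{Poisson cluster} of $\PP$. The motivating examples are cluster algebras equipped with a Gekhtman--Shapiro--Vainshtein bracket \cite{GSV}, which lie in $\KK[T]$ by the Laurent phenomenon \cite{FZ}. The second part of the next result recovers \cite[Theorem 3.4]{LY}, without the requirement that the $y_j$ have positive degrees.

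\begin{corollary}
Let $\phi$ be a Poisson automorphism of $\PP$.

{\rm(i)} If $y_k$ occurs in $\phi(y_k)$, then $\phi(y_k)y_k^{-1}\in\ZZ(\KK[T])$.

{\rm(ii)} Suppose that $\PP=\bigoplus_{n\in\Nset}\PP_n$ is an algebra grading for which $y_1,\ldots,y_m$ are homogeneous, and that $\phi(f)-f\in\bigoplus_{t>n}\PP_t$ for all $n\in\Nset$ and $f\in\PP_n$. Then $\phi(y_k)y_k^{-1}\in\ZZ(\KK[T])$ for all $k\in[1,m]$.
\end{corollary}

\begin{proof}
(i) The map $\phi$ extends to a Poisson automorphism of the fraction field $\KK(T)$ of $\PP$, and $\phi^{\pm1}(y_k)\in\PP\subseteq\KK[T]$. So Theorem \ref{main} applies.

(ii) Let $y_j\in\PP_{d_j}$. Given $f\in\PP_n$, choose $\be\in\Nset^m$ with $y^\be f\in\KK[y_1,\ldots,y_m]$. This polynomial and each of its monomials are homogeneous in $\PP$, so every $y^\al$ occurring in $f$ satisfies $\sum_j\al_jd_j=n$. It follows that $y_k$ does not occur in $\phi(y_k)-y_k$, and (i) applies.
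\end{proof}

\begin{thebibliography}{GSV}

\bibitem[AD]{AD} J. Alev and F. Dumas, \emph{Sur le corps des fractions de certaines alg\`ebres quantiques}, J. Algebra \textbf{170} (1994), 229--265.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{The Laurent phenomenon}, Adv. in Appl. Math. \textbf{28} (2002), 119--144.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro, and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem[GL]{GL} K. R. Goodearl and S. Launois, \emph{The Dixmier--Moeglin equivalence and a Gel'fand--Kirillov problem for Poisson polynomial algebras}, Bull. Soc. Math. France \textbf{139} (2011), 1--39.

\bibitem[GY]{GY} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, arXiv:1311.0278.

\bibitem[GZ]{GZ} K. R. Goodearl and J. J. Zhang, \emph{Poisson fields of two variables}, arXiv:2605.24835.

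\bibitem[LY]{LY} J. Levitt and M. Yakimov, \emph{Rigidity of quadratic Poisson tori}, arXiv:1609.06770.

\bibitem[MO]{MO} J. Machacek and N. Ovenhouse, \emph{Log-canonical coordinates for Poisson brackets and rational changes of coordinates}, arXiv:1703.06521.

\bibitem[V]{V} M. Vancliff, \emph{Primitive and Poisson spectra of twists of polynomial rings}, Algebr. Represent. Theory \textbf{2} (1999), 269--285.

\bibitem[Y]{Y} M. Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. (N.S.) \textbf{20} (2014), 421--464.

\end{thebibliography}
\end{document}
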